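\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\LL{\mathcal{L}}
\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\K{\mathcal{K}}
\newcommand\fS{\mathfrak{S}}
\newcommand\fT{\mathfrak{T}}
\newcommand\aaa{\mathtt{aa}}
\newcommand\sv{\mathsf{s}}
\newcommand\W{\mathrm{W}}
\newcommand\Pc{\mathcal{P}_{\omega_1}}
\newcommand\mem{\mathrel{\varepsilon}}
\newcommand\rest{{\restriction}}
\DeclareMathOperator{\cl}{cl}

\title{A Lindstr\"om theorem for the inner model $C(\aaa)$}
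\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The inner model $C(\aaa)$ is obtained by building the constructible hierarchy with stationary logic. We ask how far the logic can be strengthened without changing the model. Assuming a proper class of Woodin cardinals, or PFA, we show that every axiomatizable extension of stationary logic gives exactly $C(\aaa)$. Under the same assumptions, $C(\aaa)$ is closed under definability in every countably compact extension, in particular in the $\Delta$-extension. Both results follow from an interpolation theorem provable in ZFC. Closure under the $\Delta$-extension can fail without large cardinals, and with large cardinals it fails once the well-ordering quantifier is added.
\end{abstract}

\section{Introduction}

Kennedy, Magidor and V\"a\"an\"anen \cite{KMV1,KMV2} attach to a logic $\LL$ an inner model $C(\LL)$, built like $L$ but with $\LL$-definability at the successor steps. They are looking for canonical inner models with large cardinals, and the first requirement listed in \cite{KMV2} is that such a model be stable under changes in its definition. A leading candidate is $C(\aaa)$, which comes from the stationary logic $\LL(\aaa)$ of \cite{BKM}. Under large cardinal assumptions its theory is invariant under set forcing, every uncountable regular cardinal of $V$ is measurable in it \cite{KMV2}, and it satisfies GCH \cite{GS}. However, it has no inner model with a Woodin cardinal. Magidor and V\"a\"an\"anen \cite{MV} get past this limit with logics that are neither countably compact nor axiomatizable.

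V\"a\"an\"anen and Ya'ar \cite{VY} showed that stability can fail for a small change of logic, namely the passage from $\LL$ to $\Delta(\LL)$. The logic $\LL(Q_1)$ gives $L$, while its $\Delta$-extension consistently gives more. If the well-ordering quantifier $\W$ is added and $0^\sharp$ exists, the $\Delta$-extension produces $0^\sharp$. They ask when the $\Delta$-operation leaves the inner model unchanged, propose stationary logic as a test case, and ask what effect large cardinals have.

We show that large cardinals make $C(\aaa)$ stable under every strengthening of the logic that retains countable compactness or a completeness theorem. The terms used in the statement are defined below.

\begin{theorem}\label{main}
Assume Club Determinacy, which follows from a proper class of Woodin cardinals and also from PFA. Let $\LL$ be a logic extending $\LL(\aaa)$.
\begin{enumerate}
\item If $\LL$ is countably compact or axiomatizable, then $C(\aaa)$ is closed under $\Delta(\LL)$-definability.
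\item If $\LL$ is axiomatizable, then $C(\LL)=C(\aaa)$. Moreover $C(\LL')=C(\aaa)$ for every effective fragment $\LL'$ of $\Delta(\LL)$.
\end{enumerate}
\end{theorem}

The two parts are analogues, for inner models, of Lindstr\"om's two characterizations of first order logic \cite{Lin}. They show that an extension of stationary logic which defines anything new over $C(\aaa)$ must give up both compactness and axiomatizability. In contrast to Lindstr\"om's theorems, no L\"owenheim--Skolem hypothesis is needed (see Corollary~\ref{LS}). The syntax of the whole of $\Delta(\LL)$ need not be effective, and for it we prove closure only; Remark~\ref{syntax} explains the difference.

The proof goes through an interpolation theorem, Theorem~\ref{interp}. Stationary logic does not have interpolation on arbitrary structures \cite{MaS}. The closest earlier positive results are Shelah's theorem that implications of $\LL(Q^{\mathrm{cf}}_\omega)$ have interpolants in $\LL(\aaa)$ \cite{Sh}, and the consistency results of Mekler and Shelah on definability in $\LL(Q_1)$ \cite{MeS}. We allow a general logic and restrict the structures, using a condition related to the finite determinacy of Eklof and Mekler \cite{EM}. Section~\ref{sec:cons} verifies this condition in $C(\aaa)$. Sections~\ref{sec:size} and~\ref{sec:iso} show that, in a suitable nonstandard model of set theory, equivalent structures satisfying it are isomorphic. Section~\ref{sec:interp} then follows Lindstr\"om's method, and Section~\ref{sec:counter} gives two counterexamples.

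\subsection{Abstract logics and stationary logic}

We work in ZFC. Logics are understood as in \cite[Chapter II]{BF}. They allow many-sorted vocabularies, respect isomorphisms, reducts and renaming, and are closed under Boolean connectives. Each sentence has a finite vocabulary, and a formula is a sentence with extra constants.

\begin{definition}
A class of $\tau$-structures is $\Sigma(\LL)$ if it consists of the $\tau$-reducts of the models of an $\LL$-sentence, which may use extra sorts and symbols. The sentences of $\Delta(\LL)$ are the pairs of $\Sigma(\LL)$-definitions of complementary classes, and such a pair defines the first of its two classes.

A logic is \emph{countably compact} if every countable, finitely satisfiable set of sentences has a model. An extension $\LL$ of $\LL(\aaa)$ is \emph{axiomatizable} if its syntax is recursive (including renaming, the Boolean operations and a translation from $\LL(\aaa)$) and its valid sentences are recursively enumerable. For such an $\LL$, an \emph{effective fragment} of $\Delta(\LL)$ is a sublogic whose sentences form a recursively enumerable set containing all pairs $(\varphi,\neg\varphi)$ with $\varphi\in\LL$.
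\end{definition}

For example, the pairs that are provably complementary in ZFC form an effective fragment, and the same holds for any true recursive extension of ZFC.

We say that $\LL$ \emph{characterizes finiteness} if the class of nonempty finite sets is $\Sigma(\LL)$. A countably compact logic does not characterize finiteness. Neither does an axiomatizable one, since by Trakhtenbrot's theorem the first order sentences true in all finite structures are not recursively enumerable.

``Almost all $s\subseteq X$'' means all members of some club in $\Pc(X)$. Stationary logic has variables $\sv$ for countable subsets of the union of the sorts, and $\aaa\,\sv\,\varphi(\sv)$ says that almost all such sets satisfy $\varphi$. It is countably compact and axiomatizable \cite{BKM}, and it expresses the quantifier $Q_1$, ``there are uncountably many''.

\begin{fact}[{see \cite[Chapter 8]{Jech}}]\label{clubs}\leavevmode
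\begin{enumerate}
\item The club filter on $\Pc(X)$ is countably complete. If $C_{\bar a}$ is a club for each $\bar a\in X^{<\omega}$, then almost all $s$ belong to $C_{\bar a}$ for every $\bar a\in s^{<\omega}$.
\item Every club contains all the countable sets closed under some countable family of finitary functions.
\item If $Y\subseteq X$, then almost all $t\subseteq Y$ have a given property iff $s\cap Y$ has it for almost all $s\subseteq X$.
\end{enumerate}
\end{fact}

\subsection{The inner models}

There are two versions of the construction. We use the notation of \cite{KMV2}, so the model called $C(\LL)$ in \cite{KMV1,VY} is called $C_o(\LL)$ here.

\begin{definition}
$C_o(\LL)$ is the union of the continuous hierarchy in which $L'_0=\varnothing$ and $L'_{\alpha+1}$ consists of the subsets of $L'_\alpha$ that are $\LL$-definable over $(L'_\alpha,\in)$ with parameters.

If the sentences of $\LL$ are coded by natural numbers, $C(\LL)$ is the union of the Jensen hierarchy $(J'_\alpha)$ relative to the predicate $\mathrm{Tr}$ defined simultaneously by
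\[
(\alpha,\varphi(\bar a))\in\mathrm{Tr}\iff (J'_\alpha,\in,\mathrm{Tr}\rest\alpha)\models\varphi(\bar a)\qquad(\varphi\in\LL,\ \bar a\in J'_\alpha).
\]
We write $C(\aaa)$ for $C(\LL(\aaa))$.
\end{definition}

The first is an inner model of ZF and the second of ZFC \cite{KMV1,KMV2}. \emph{Club Determinacy} asserts that every level $(J'_\alpha,\in,\mathrm{Tr}\rest\alpha)$ of $C(\aaa)$ satisfies $\aaa\,\sv\,\varphi\lor\aaa\,\sv\,\neg\varphi$, for every $\varphi\in\LL(\aaa)$ and all values of its other free variables.

\begin{fact}[{\cite[Section 4]{KMV2}}]
If there is a proper class of Woodin cardinals, or if PFA holds, then Club Determinacy holds.
\end{fact}

\begin{definition}
An inner model $M$ is \emph{closed under $\LL$-definability}, or \emph{$\LL$-closed}, if $\{\bar a:\A\models\varphi(\bar a)\}\in M$ for every one-sorted structure $\A\in M$ and every $\varphi\in\LL$. It is \emph{uniformly $\LL$-closed} if
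\[
\{(\A,\varphi,\bar a):\A\in X,\ \varphi\in\LL,\ \A\models\varphi(\bar a)\}\in M
\]
for every set $X\in M$ of one-sorted structures in a fixed finite vocabulary.
\end{definition}

Note that $C_o(\Delta(\LL))$ is $\Delta(\LL)$-closed, since a $\Delta(\LL)$-assertion about a structure in $L'_\alpha$ is a $\Delta(\LL)$-assertion about $L'_\alpha$.

\begin{lemma}\label{least}\leavevmode
\begin{enumerate}
\item If $M$ is uniformly $\LL$-closed, then $C_o(\LL)\subseteq M$ and $C(\LL)\subseteq M$.
\item If $\LL(\aaa)$ translates recursively into $\LL$, then $C(\LL)$ is uniformly $\LL(\aaa)$-closed. Hence $C(\aaa)\subseteq C(\LL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on $\alpha$, the sequence of the first $\alpha$ stages of either construction is in $M$. The successor case is immediate. At a limit, the earlier stages all lie in one $V_\gamma^M$, and $M$ can carry out the recursion using the satisfaction relation for the structures in $V_\gamma^M$.

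(2) Take a level $J'_\alpha$ containing $X$. By Fact~\ref{clubs}(3), relativization translates $\LL(\aaa)$-assertions about members of $X$ recursively into $\LL(\aaa)$-assertions about $J'_\alpha$. The satisfaction relation of this level belongs to $C(\LL)$.
\end{proof}

\begin{remark}\label{syntax}
Without an effective syntax, the hierarchy can record which formulas are available even when no formula defines anything new. Take a sequence $\langle c_n:n<\omega\rangle\in L$ of reals, none arithmetical in finitely many of the others. For $r\subseteq\omega$, add to first order logic the quantifiers ``the number of $x$ is finite and belongs to $c_n$'' for $n\in r$, and call the result $\LL_r$. Then $L$ is $\LL_r$-closed, but $r=\{n:c_n\in L'_{\omega+1}\}\in C_o(\LL_r)$. This is why Theorem~\ref{main} has two parts.
\end{remark}

\section{Conservative structures}\label{sec:cons}

The \emph{types} are generated from $0$ by forming nonempty finite tuples. Let $\A$ be a one-sorted structure in a finite vocabulary. A \emph{type structure over $\A$} is a structure $\fS$ with disjoint nonempty sorts $S_\sigma$, one for each type, where $S_0$ carries $\A$ and each type $\sigma=(\sigma_1,\dots,\sigma_k)$ comes with a relation $\bar a\mem R$ between $S_{\sigma_1}\times\dots\times S_{\sigma_k}$ and $S_\sigma$. We write $S$ for the union of the sorts. A \emph{type formula} is a formula of $\LL(\aaa)$ in this vocabulary. Tuples substituted in a formula are assumed to have the right types.

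For $\A\in C(\aaa)$, let $\A^+\in C(\aaa)$ be the full type structure over $\A$ in the sense of $C(\aaa)$. Thus $S_{(\sigma_1,\dots,\sigma_k)}$ is a copy of $\mathcal P(S_{\sigma_1}\times\dots\times S_{\sigma_k})\cap C(\aaa)$, and $\mem$ is membership. Assertions about $\A^+$ translate recursively into assertions about any level containing it. So Club Determinacy applies to $\A^+$, and for every set $X\in C(\aaa)$ of structures in one vocabulary,
\begin{equation}\label{sat}
\{(\A,\theta,\bar a):\A\in X,\ \A^+\models\theta(\bar a)\}\in C(\aaa).
\end{equation}

\begin{definition}
A countable set $s\subseteq S$ is \emph{good} for $\fS$ if it meets every sort and the following hold for all type formulas with the indicated free variables.
\begin{itemize}
\item[(G1)] For every $\varphi(\bar x,\sv)$ and every $\bar a$ from $s$,
\[\fS\models\varphi(\bar a,s)\iff\fS\models\aaa\,\sv\,\varphi(\bar a,\sv).\]
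\item[(G2)] For every $\varphi(\bar x,\bar y,\sv)$ with $\bar x$ nonempty and every $\bar b$ from $S$, there is $R\in s$ such that
\[\fS\models\varphi(\bar a,\bar b,s)\iff\bar a\mem R\qquad\text{for all $\bar a$ from $s$.}\]
We call such an $R$ a \emph{code} for $\varphi(\bar x,\bar b,s)$.
\end{itemize}
$\fS$ is \emph{conservative} if almost all $s\subseteq S$ are good.
\end{definition}

The name is borrowed from conservative extensions of models of arithmetic: parameters outside $s$ define no new relations on $s$. The next proof resembles Kunen's proof that, under AD, measures on ordinals below $\Theta$ are ordinal definable.

\begin{theorem}\label{cons}
Assume Club Determinacy. Then $\A^+$ is conservative for every $\A\in C(\aaa)$.
\end{theorem}

\begin{proof}
There are countably many formulas, so we can treat one at a time. For each $\bar a$, the truth value of $\varphi(\bar a,s)$ is constant on a club. Fact~\ref{clubs}(1) now gives (G1) for almost all $s$.

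For (G2), fix $\varphi(\bar x,\bar y,\sv)$, where we may assume that $\bar y$ is nonempty. Let $\lhd\in C(\aaa)$ well-order the product of the sorts of $\bar y$. It is an element of $\A^+$. Let $\psi(\bar x,\lhd,\sv)$ be the type formula
\begin{quote}
there is a $\bar y$ such that $\varphi(\cdot,\bar y,\sv)$ has no code in $\sv$, and the $\lhd$-least such $\bar y$ satisfies $\varphi(\bar x,\bar y,\sv)$.
\end{quote}
By \eqref{sat}, the relation
\[R=\{\bar a:\A^+\models\aaa\,\sv\,\psi(\bar a,\lhd,\sv)\}\]
belongs to $C(\aaa)$, so it too is an element of $\A^+$. Almost all $s$ satisfy (G1) and have $R$ and $\lhd$ as elements. Suppose that (G2) fails for $\varphi$ at such an $s$, and let $\bar b$ be the least counterexample. For $\bar a$ from $s$ we have, in $\A^+$,
\[\varphi(\bar a,\bar b,s)\iff\psi(\bar a,\lhd,s)\iff\aaa\,\sv\,\psi(\bar a,\lhd,\sv)\iff\bar a\mem R.\]
So $R$ is a code for $\varphi(\bar x,\bar b,s)$, a contradiction.
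\end{proof}

This is our only use of Club Determinacy.

\section{Nonstandard models in stationary logic}\label{sec:size}

Let $\mathrm Z_0$ be a finite fragment of Zermelo set theory with choice that suffices for the arguments carried out inside its models in Sections~\ref{sec:size}--\ref{sec:interp}. In particular it proves that every type structure has a satisfaction relation for type formulas. Finitely many axioms are enough, because separation and overspill will be applied only to finitely many fixed statements, in which type formulas occur as parameters.

Let $N\models\mathrm Z_0$. For $x\in N$ put $x^*=\{y\in N:N\models y\in x\}$, and call such sets \emph{internal}. A structure $\A$ in the sense of $N$, in a standard finite vocabulary, similarly gives an actual structure $\A^*$. We call $N$ \emph{nonstandard} if $\omega^N$ is nonstandard.

\begin{definition}
$N$ is \emph{club-correct} if it satisfies $\mathrm Z_0$ and the $\LL(\aaa)$-sentence
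\begin{equation}\label{cc}
\forall z\,\forall y\subseteq\Pc(z)\,\big(y\text{ contains a club of }\Pc(z)\leftrightarrow\aaa\,\sv\,(\sv\cap z\in y)\big).
\end{equation}
The left side of the equivalence is first order, and $\sv\cap z\in y$ abbreviates $\exists u\in y\,\forall v\,(v\in u\leftrightarrow v\in z\land\sv(v))$.
\end{definition}

By Fact~\ref{clubs}(3), $V_\lambda$ is club-correct for every limit $\lambda>\omega$. If $N$ is club-correct and $z\in N$, then almost all countable subsets of $z^*$ are internal. If moreover $N\models$ ``$z$ is countable'', then $z^*$ is countable, by \eqref{cc} with $y=\{z\}$.

\begin{theorem}\label{size}
In a nonstandard club-correct model, every internal set has cardinality at most $\aleph_1$.
\end{theorem}

That stationary logic becomes much stronger on large structures is known from the work of Shelah and Kaufmann \cite{SK}, and Theorem~\ref{size} is an instance of this phenomenon. We give a direct proof, using a variant of a game of Veli\v ckovi\'c \cite{Vel}.

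\begin{proof}
Let $N$ be such a model, and suppose that $I=z^*$ has size at least $\aleph_2$. In $N$, well-order $z$ so that it has a largest element. This gives a linear order $<$ of $I$ in which every nonempty internal set has a minimum. Fix countably many functions on $I$ such that every countable set closed under them is internal. ``Closed'' and $\cl$ will refer to these functions.

\begin{claim}
For some $m\in I$, the segment $I_{<m}$ has cofinality at least $\omega_2$.
\end{claim}

\begin{proof}
Otherwise there is a closed set $Y$ of size $\aleph_1$, containing $\max I$, such that $Y\cap I_{<m}$ is cofinal in $I_{<m}$ for each $m\in Y$. Take $a\in I\setminus Y$. The part of $Y$ above $a$ is nonempty and has no minimum. Closing off in $\omega$ steps, we find a countable closed $y\subseteq Y$ with the same property. But the part of $y$ above $a$ is internal.
\end{proof}

Let $\mu\geq\omega_2$ be this cofinality, and let $\langle c_\alpha:\alpha<\mu\rangle$ be increasing and cofinal in $I_{<m}$. For $x\subseteq I$ put
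\[p(x)=\big\{\min\{\alpha:b\leq c_\alpha\}:b\in x,\ b<m\big\}.\]
Consider the following game on ordinals below $\mu$. Player II opens with $\beta_0$. In round $n$, player I plays $\alpha_n\geq\beta_n$, and II answers with $\gamma_n$ and $\beta_{n+1}$ such that $\alpha_n\leq\gamma_n<\beta_{n+1}$. Player II wins if for every $k$
\begin{equation}\label{win}
p(\cl\{c_{\gamma_n}:n<k\})\subseteq\beta_0\cup\bigcup_{n<k}[\alpha_n,\beta_{n+1}).
\end{equation}

\begin{claim}
II has a winning strategy.
\end{claim}

\begin{proof}
The game is closed for II, so it suffices to defeat a given strategy for I. There is a club of $\delta<\mu$ that are closed under this strategy and satisfy $p(\cl\{c_\gamma:\gamma\in e\})\subseteq\delta$ for all finite $e\subseteq\delta$. Choose $\delta_0<\delta_1<\cdots$ of cofinality $\omega_1$ in this club, and let $x=\cl\{c_{\delta_n}:n<\omega\}$. As $x$ is countable, there are $\beta_n<\delta_n$ with $p(x)\cap\delta_n\subseteq\beta_n$.

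Let II play these $\beta_n$, and $\gamma_n=\delta_n$. The moves are legal: the strategy gives $\alpha_n<\delta_n$, and $\delta_n\in p(x)$ gives $\delta_n<\beta_{n+1}$. The left side of \eqref{win} is contained in
\[p(x)\cap\delta_k\subseteq\beta_0\cup\bigcup_{n<k}[\delta_n,\beta_{n+1}),\]
so II wins.
\end{proof}

Now run two plays in which II follows her winning strategy. Let $\eta_0$ be her opening move. Given $\eta_i$, let I use it as his next move in the first play if $i$ is even, and in the second if $i$ is odd. Let $\eta_{i+1}$ be the larger ordinal in her answer. Let $x$ and $y$ be the closures of the sets $\{c_{\gamma_n}:n<\omega\}$ from the two plays. By \eqref{win}, $p(x)\setminus\eta_0$ is contained in the union of the intervals $[\eta_i,\eta_{i+1})$ with $i$ even, and it meets each of them. The same holds for $y$ with $i$ odd.

Hence $(x\cup y)\cap[c_{\eta_0},m)$ is the ordered sum of $\omega$ nonempty blocks, lying alternately in $x\setminus y$ and in $y\setminus x$. Since $x$ and $y$ are internal, $N$ can form the ordered set of these blocks. Consider, in $N$, the set of $n\in\omega$ such that some block has exactly $n$ predecessors. This is the set of standard numbers, which cannot be internal in a nonstandard model.
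\end{proof}

\begin{corollary}\label{LS}
In a countably compact extension of $\LL(\aaa)$, every satisfiable countable theory has a model of cardinality at most $\aleph_1$.
\end{corollary}

\begin{proof}
Add a sort $N$ and constants $z,c\in N$. Say that $N$ is club-correct, that each old sort injects into $z^*$, and that $c\in\omega^N$ exceeds $0,1,2,\dots$. Every finite part of the resulting theory has a model with $N=V_\lambda$. Now apply Theorem~\ref{size}.
\end{proof}

\section{An isomorphism theorem}\label{sec:iso}

\begin{theorem}\label{iso}
Let $N$ be nonstandard and club-correct. Suppose that, in the sense of $N$, $\fS$ and $\fT$ are conservative type structures over $\A$ and $\B$ which agree on each standard type sentence. Then $\A^*\cong\B^*$.
\end{theorem}

We build the isomorphism in $\omega_1$ steps, each a back-and-forth argument over the countable part already constructed. By (G2), the behaviour of a new element over that part is described by an $\omega$-sequence of old elements. To use overspill we need the image of this sequence to be represented in $N$, so we make that part of the induction hypothesis.

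\begin{proof}
Satisfaction in $\fS$ and $\fT$ is always meant in the sense of $N$.

\emph{A filtration.} In $N$, let $U=S\cup T$ and $z=U\cup U^{<\omega}$. Still in $N$, let $C$ be a club of countable $x\subseteq z$ such that $x\cap S$ is good for $\fS$, $x\cap T$ is good for $\fT$, and $(x\cap U)^{<\omega}\subseteq x$. By \eqref{cc} and Theorem~\ref{size}, there is a continuous increasing chain $\langle N_\xi:\xi<\omega_1\rangle$ of countable elementary submodels of $N$ such that
\begin{itemize}
\item $\fS,\fT\in N_0$, $(\omega^N)^*\subseteq N_0$ and $z^*\subseteq\bigcup_\xi N_\xi$;
\item $N_\xi\cap z^*=x_\xi^*$ for some $x_\xi\in C^*\cap N_{\xi+1}$.
\end{itemize}
Let $s_\xi=x_\xi\cap S$ and $t_\xi=x_\xi\cap T$, computed in $N$. Let $X_\xi$ and $Y_\xi$ be the sets of elements of standard type in $s_\xi^*$ and $t_\xi^*$.

A \emph{$\xi$-sequence} is a sequence $\bar a=\langle a_i:i<\omega\rangle$ from $X_\xi$, or from $Y_\xi$, for which there is $u\in N_\xi$ such that $N$ regards $u$ as a finite sequence and $u(i)=a_i$ for all standard $i$. We say that $u$ \emph{represents} $\bar a$. We also admit the empty sequence. There are countably many $\xi$-sequences, and they include the constant sequences. Two $\xi$-sequences from the same side combine, by interleaving, into a $\xi$-sequence $\bar a\bar c$. For limit $\lambda$, the $\lambda$-sequences are exactly the $\xi$-sequences with $\xi<\lambda$.

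Let $\bar a$ and $\bar b$ be equally indexed families of elements of $\fS$ and $\fT$, with the same standard types. Write $\bar a\equiv\bar b$ if corresponding finite tuples satisfy the same standard type formulas without free set variables. Write $\bar a\equiv_\xi\bar b$ if this holds also for formulas with the free set variable $\sv$, interpreted as $s_\xi$ and $t_\xi$ respectively.

\begin{claim}\label{ext}
Let $(\approx,\eta)$ be $(\equiv,0)$ or $(\equiv_\xi,\xi+1)$. If $\bar a\approx\bar b$ are $\eta$-sequences and $\bar c$ is an $\eta$-sequence from $X_\eta$, then $\bar a\bar c\approx\bar b\bar e$ for some $\eta$-sequence $\bar e$ from $Y_\eta$. The same holds with the sides exchanged.
\end{claim}

\begin{proof}
Let $u,v,w\in N_\eta$ represent $\bar a,\bar b,\bar c$, and fix a recursive list of the formulas relevant to $\approx$. Consider the following statement about $n$ in $N$:
\begin{quote}
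there is $w'\in T^n$, with the same types as $w\rest n$, such that corresponding tuples from $(u\rest n)^\frown(w\rest n)$ and $(v\rest n)^\frown w'$ agree on the first $n$ formulas.
\end{quote}
For standard $n$ this involves finitely many instances of standard formulas. Take the conjunction of those instances and negated instances that hold in $\fS$, and existentially quantify the variables for $w\rest n$. The resulting formula passes from $\bar a$ to $\bar b$, so the statement is true. By overspill it is true for some nonstandard $n$. All its parameters lie in $N_\eta$, so it has a witness $w'\in N_\eta$, and $w'$ represents the required $\bar e$.
\end{proof}

We construct an increasing chain of bijections $f_\xi:X_\xi\to Y_\xi$ such that
\begin{itemize}
\item[(i)] $\bar p\equiv f_\xi(\bar p)$ for every tuple $\bar p$ from $X_\xi$;
\item[(ii)] $f_\xi$ maps the $\xi$-sequences from $X_\xi$ onto the $\xi$-sequences from $Y_\xi$.
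\end{itemize}
The union of the chain, restricted to type $0$, is then an isomorphism of $\A^*$ with $\B^*$.

\emph{The first step and the limit steps.} By hypothesis the two empty sequences are related by $\equiv$. Going back and forth with Claim~\ref{ext}, we list all the $0$-sequences on the two sides as $\bar c^{\,j}$ and $\bar e^{\,j}$, $j<\omega$, so that $\bar c^{\,0}\cdots\bar c^{\,j}\equiv\bar e^{\,0}\cdots\bar e^{\,j}$ for every $j$. Put $f_0(c^j_i)=e^j_i$. This is well defined and injective because equality is preserved. It is total and onto because the constant sequences are listed. Both (i) and (ii) hold by construction. At limit stages we take unions, which preserves (i) and (ii).

\emph{The successor step.} Call a pair $(\bar a,\bar b)$ of $(\xi+1)$-sequences \emph{matched} if
\[\bar a\bar p\equiv_\xi\bar b\,f_\xi(\bar p)\quad\text{for every tuple $\bar p$ from $X_\xi$.}\]
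The pair of empty sequences is matched. Indeed, (G1) on each side reduces $\varphi(\bar x,\sv)$ to $\aaa\,\sv\,\varphi(\bar x,\sv)$, which $f_\xi$ preserves by (i).

\begin{claim}\label{match}
If $(\bar a,\bar b)$ is matched and $\bar c$ is a $(\xi+1)$-sequence from $X_{\xi+1}$, then $(\bar a\bar c,\bar b\bar e)$ is matched for some $(\xi+1)$-sequence $\bar e$. The same holds with the sides exchanged.
\end{claim}

\begin{proof}
Let $u$ represent $\bar g=\bar a\bar c$. List recursively all pairs $(\varphi_k(\bar x,\bar y,\sv),\bar\imath_k)$, where $\bar x$ is nonempty and $\bar\imath_k$ is a tuple of natural numbers as long as $\bar y$. Fix a nonstandard $n$. Working in $N$, use (G2) to choose $d_k\in s_\xi$ for $k<n$ so that $d_k$ is a code for $\varphi_k(\bar x,u(\bar\imath_k),s_\xi)$. If $u(\bar\imath_k)$ is undefined or has the wrong types, let $d_k$ be any element of $s_\xi$ of type $0$.

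In $N$, $\langle d_k:k<n\rangle$ is a finite sequence from $s_\xi$. By the choice of $C$ it belongs to $x_\xi^*\subseteq N_\xi$. So $\bar d=\langle d_k:k<\omega\rangle$ is a $\xi$-sequence, and by (ii) so is $f_\xi(\bar d)$. Since $(\bar a,\bar b)$ is matched, $\bar a\bar d\equiv_\xi\bar b\,f_\xi(\bar d)$. Claim~\ref{ext} gives $\bar e$ with
\[\bar a\,\bar d\,\bar c\equiv_\xi\bar b\,f_\xi(\bar d)\,\bar e.\]
Put $\bar h=\bar b\bar e$, so that $\bar g\equiv_\xi\bar h$. Being a code for an instance of $\varphi_k$ is expressed by a type formula in $\sv$. Hence, for standard $k$, $f_\xi(d_k)$ is a code for $\varphi_k(\bar x,\bar h(\bar\imath_k),t_\xi)$ whenever the types fit. For $\bar p$ from $X_\xi$, (i) now yields
\begin{align*}
\fS\models\varphi_k(\bar p,\bar g(\bar\imath_k),s_\xi)
&\iff\bar p\mem d_k\iff f_\xi(\bar p)\mem f_\xi(d_k)\\
&\iff\fT\models\varphi_k(f_\xi(\bar p),\bar h(\bar\imath_k),t_\xi).
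\end{align*}
Thus $(\bar g,\bar h)$ is matched.
\end{proof}

Define $f_{\xi+1}$ in the same way as $f_0$, going back and forth through the $(\xi+1)$-sequences with Claim~\ref{match}. It satisfies (i) and (ii). It extends $f_\xi$ because a matched pair respects every equation between one of its terms and an element of $X_\xi$.
\end{proof}

\section{Interpolation and maximality}\label{sec:interp}

The following theorem needs no hypothesis beyond ZFC.

\begin{theorem}\label{interp}
Let $\LL$ be an extension of $\LL(\aaa)$ that does not characterize finiteness. Let $\K_0$ and $\K_1$ be disjoint $\Sigma(\LL)$ classes in a finite one-sorted vocabulary. Then there is a type sentence $\theta$ such that, for every conservative type structure $\fS$ over a structure $\A$,
\[\A\in\K_0\Rightarrow\fS\models\theta\qquad\text{and}\qquad\A\in\K_1\Rightarrow\fS\models\neg\theta.\]
If $\LL$ is axiomatizable, then $\theta$ can be computed from the definitions of $\K_0$ and $\K_1$.
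\end{theorem}

For the last assertion we have to extract an actual conservative structure from a club-correct model.

\begin{lemma}\label{external}
Let $N$ be club-correct, and let $\fS$ be, in $N$, a conservative type structure over $\A$. Let $\fS^\circ$ be the type structure over $\A^*$ formed by the elements of standard type. Then $\fS^\circ$ is conservative, and it satisfies exactly the standard sentences that $\fS$ satisfies in $N$.
\end{lemma}

\begin{proof}
If $N\models u\in\Pc(S)$, let $u^\circ$ be the countable set of elements of $u^*$ of standard type. We show by induction on standard $\varphi$ that
\[N\models\text{``}\fS\models\varphi(\bar a,\bar u)\text{''}\iff\fS^\circ\models\varphi(\bar a,\bar u^\circ).\]
Only a formula $\aaa\,\sv\,\psi$ needs attention. Almost every $s\subseteq N$ satisfies $s\cap S^*=u_s^*$ for some $u_s\in\Pc(S)^N$. By \eqref{cc}, the left side holds iff $N\models$ ``$\fS\models\psi(u_s)$'' for almost all $s$. By induction, this holds iff $\fS^\circ\models\psi(u_s^\circ)$ for almost all $s$. Since $u_s^\circ$ is the intersection of $s$ with the universe of $\fS^\circ$, Fact~\ref{clubs}(3) completes the induction.

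By \eqref{cc} again, $N$ regards $u_s$ as good for almost all $s$. Goodness is expressed by a set of type formulas in $\sv$, so $u_s^\circ$ is good for $\fS^\circ$ for these $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interp}]
List the type sentences recursively as $\theta_0,\theta_1,\dots$. Let $\phi_j\in\LL$ be the $\Sigma(\LL)$-definition of $\K_j$, renamed so that $\phi_0$ and $\phi_1$ share no sorts or symbols. Add two sorts $N$ and $I$, and let $\Phi$ be an $\LL$-sentence which says, with the help of new symbols:
\begin{itemize}
\item[(a)] $N$ is club-correct.
\item[(b)] In $N$, $\fS_0$ and $\fS_1$ are conservative type structures over $\A_0$ and $\A_1$, $c$ is a positive integer, and $\fS_0$ and $\fS_1$ agree on $\theta_i$ for all $i<c$.
\item[(c)] For $j=0,1$, the sentence $\phi_j$ holds, and $g_j$ is an isomorphism from the resulting member of $\K_j$ onto $\A_j^*$.
\item[(d)] $h$ is a bijection from $I$ onto $c^*$.
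\end{itemize}
Apart from \eqref{cc} and the $\phi_j$, all of this is first order.

In every model of $\Phi$ the number $c$ is standard. Otherwise Theorem~\ref{iso} would give $\A_0^*\cong\A_1^*$, although $\A_j^*\in\K_j$. So $I$ is always finite. As $\LL$ does not characterize finiteness, there is $n>0$ such that $\Phi\land c=n$ has no model.

Call a conjunction $\rho=\bigwedge_{i<n}\pm\theta_i$ \emph{$j$-realized} if it holds in a conservative type structure over a member of $\K_j$. No $\rho$ is both $0$-realized and $1$-realized, since the two structures would give a model of $\Phi\land c=n$ with $N=V_\lambda$. We can therefore take $\theta$ to be the disjunction of the $0$-realized conjunctions.

Suppose now that $\LL$ is axiomatizable. We find a suitable $n$ by enumerating the valid sentences. Let $\Phi_{j,\rho}$ consist of (a), the part of (c) concerning $j$, and the assertion that, in $N$, $\fS_j$ is a conservative type structure over $\A_j$ satisfying $\rho$. By Lemma~\ref{external}, $\Phi_{j,\rho}$ has a model iff $\rho$ is $j$-realized. So for each $\rho$, at least one of $\neg\Phi_{0,\rho}$ and $\neg\Phi_{1,\rho}$ is valid. Wait until one of them is enumerated, and make $\rho$ a disjunct of $\theta$ just in case it is $\neg\Phi_{1,\rho}$. Then every $0$-realized conjunction is included, and no $1$-realized one is.
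\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under either hypothesis, $\LL$ does not characterize finiteness. Let $\varphi(\bar x)$ be a $\Delta(\LL)$-formula. Treat $\bar x$ as constants and apply Theorem~\ref{interp} to the class defined by $\varphi$ and its complement. By Theorem~\ref{cons}, the resulting type formula $\theta_\varphi(\bar x)$ satisfies
\[\A\models\varphi(\bar a)\iff\A^+\models\theta_\varphi(\bar a)\]
for all $\A\in C(\aaa)$ and all $\bar a$ from $\A$. By \eqref{sat}, the right side defines a relation in $C(\aaa)$. This proves (1).

If $\LL$ is axiomatizable, then $\varphi\mapsto\theta_\varphi$ is given by a partial recursive function defined on every $\Delta(\LL)$-formula. Let $\LL'$ be $\LL$ itself or an effective fragment of $\Delta(\LL)$. The restriction of this function to $\LL'$ belongs to $C(\aaa)$, so \eqref{sat} shows that $C(\aaa)$ is uniformly $\LL'$-closed. Lemma~\ref{least} gives $C(\LL')=C(\aaa)$, and also $C_o(\LL')\subseteq C(\aaa)$.
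\end{proof}

\section{Two counterexamples}\label{sec:counter}

We first show that Theorem~\ref{main} needs a set-theoretic hypothesis, even for $\LL=\LL(\aaa)$.

\begin{theorem}\label{zfc}
If ZF is consistent, then it is consistent with ZFC that $C_o(\LL(\aaa))=C(\aaa)=L$ and $L$ is not $\Delta(\LL(Q_1))$-closed. In such a model $C_o(\LL(\aaa))\neq C_o(\Delta(\LL(\aaa)))$.
\end{theorem}

As in \cite{VY}, we make the existence of a branch $\Delta$-definable by specializing all Aronszajn trees, that is, by making each a countable union of antichains. To keep control of stationary logic, we do this without adding reals.

\begin{fact}\label{trees}\leavevmode
\begin{enumerate}
\item \textup{(See \cite{FH}.)} Under $\diamondsuit$ there is a Suslin tree such that forcing with it adds exactly one cofinal branch to it.
\item \textup{(Shelah \cite[Chapters V and VIII]{PIF}; see also \cite{AS}.)} Assume GCH, and let $U$ be an Aronszajn tree. There is a proper forcing which adds no reals, specializes $U$, and forces that all Aronszajn trees are special.
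\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{zfc}]
Force over $L$ with a tree $T$ as in Fact~\ref{trees}(1), and let $b$ be the generic branch. In $L[b]$ take any Aronszajn tree. For each minimal $t\in T\setminus b$, attach the cone $T_{\geq t}$ above a node of that tree whose height is the height of $t$. The result $U$ is an Aronszajn tree containing $T\setminus b$. Now force as in Fact~\ref{trees}(2). In the final model $T\setminus b$ is special, so $t\in b$ iff there is an uncountable chain above $t$.

The two-step forcing is proper and adds no reals. It therefore adds no countable subsets of $L$, and preserves both clubs and stationary subsets of $\Pc(X)$ for $X\in L$. By induction on formulas, it preserves $\LL(\aaa)$-satisfaction in structures from $L$. By Lemma~\ref{least}, $C_o(\LL(\aaa))=C(\aaa)=L$.

It remains to define $b$ by a pair of sentences that is complementary on all structures. Call $(P,\leq,\preceq)$ a \emph{pseudotree} if $\leq$ is a partial order, $\preceq$ is a linear preorder, whose classes we call levels, and
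\begin{itemize}
\item $P$ is uncountable, while each set $\{q:q\preceq p\}$ is countable;
\item each set $\{q:q\leq p\}$ consists of exactly one element from every level up to that of $p$, and $\leq$ agrees with $\preceq$ on it.
\end{itemize}
This is expressible in $\LL(Q_1)$. Let $\K$ be the class of pseudotrees with a distinguished element $t$ that has an uncountable chain above it. Clearly $\K$ is $\Sigma(\LL(Q_1))$.

We claim that a pseudotree with distinguished element $t$ lies outside $\K$ iff, for some uncountable union $J$ of levels, $J_t=\{p\in J:p\geq t\}$ is a countable union of antichains. The downward closure of an uncountable chain above $t$ is a chain meeting every level, and this rules out such a $J$. If there is no uncountable chain above $t$, let $J$ be the union of an increasing $\omega_1$-sequence of levels. Then $J_t$ is countable or an Aronszajn tree, so it is a countable union of antichains.

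Thus the complement of $\K$ is also $\Sigma(\LL(Q_1))$. Taking $\preceq$ to compare heights in $T$, we get $\{t:(T,\leq,\preceq,t)\in\K\}=b\notin L$.
\end{proof}

The second example concerns the hypothesis on the logic. Here $\W xy\,\varphi(x,y)$ says that $\varphi$ defines a well-order.

\begin{theorem}\label{wo}
If there is a proper class of Woodin cardinals, then $C(\aaa)$ is not $\Delta(\LL(Q_1,\W))$-closed, and $C_o(\Delta(\LL(Q_1,\W)))\not\subseteq C(\aaa)$.
\end{theorem}

\begin{proof}
The reals of $C(\aaa)$ form a countable $\Sigma^1_3$ set \cite[Theorem 5.32]{KMV2}. Under projective determinacy, a countable $\Sigma^1_3$ set has only $\Delta^1_3$ members, and the set of all $\Delta^1_3$ reals is not $\Sigma^1_3$ (see \cite{Kec} and \cite[Section 6E]{Mos}). So some $\Delta^1_3$ set $x\subseteq\omega$ lies outside $C(\aaa)$.

By Shoenfield absoluteness, a $\Sigma^1_3$ statement is true iff it holds in some well-founded model, with uncountably many ordinals, of a suitable finite fragment of ZFC (compare \cite[Lemma 3.1]{LSS}). Such models are described by a sentence of $\LL(Q_1,\W)$. Consider the class of linear orders with a distinguished element whose number of predecessors is finite and belongs to $x$. It is $\Sigma(\LL(Q_1,\W))$. So is its complement, since $\omega\setminus x$ is also $\Sigma^1_3$ and infinity is witnessed by a non-surjective injection. Hence $x$ is $\Delta(\LL(Q_1,\W))$-definable over $(\omega,<)$.
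\end{proof}

\section{Conclusion and open questions}

For the $\Delta$-operation, our results give the following picture.

\begin{theorem*}\leavevmode
\begin{enumerate}
\item It is consistent that $\LL(\aaa)$ gives $L$ while $\Delta(\LL(\aaa))$ gives more.
\item Under Club Determinacy, $C(\aaa)$ is closed under definability in $\Delta(\LL(\aaa))$, and hence in $\Delta(\LL(Q_1))$. Every effective fragment of $\Delta(\LL(\aaa))$ gives exactly $C(\aaa)$.
\item With a proper class of Woodin cardinals, $\Delta(\LL(Q_1,\W))$ defines a real outside $C(\aaa)$.
\end{enumerate}
\end{theorem*}

By (2), under Club Determinacy the first level of $C_o(\Delta(\LL(\aaa)))$ that is not an element of $C(\aaa)$, if there is one, is still a subset of $C(\aaa)$. We have not determined whether the phenomenon of Remark~\ref{syntax} can produce such a level.

\begin{question}
Does Club Determinacy imply $C_o(\Delta(\LL(\aaa)))\subseteq C(\aaa)$?
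\end{question}

The proof of Theorem~\ref{iso} uses the quantifier $\aaa$ to obtain a continuous filtration by internal sets. It therefore does not apply to the model $C^*$ of the cofinality quantifier.

\begin{question}
Assuming large cardinals, is $C^*$ closed under definability in $\Delta(\LL(Q^{\mathrm{cf}}_\omega))$?
\end{question}

Finally, Theorem~\ref{wo} shows that the $\Delta$-operation can lead beyond $C(\aaa)$, but does not identify the model it leads to.

\begin{question}
Assuming large cardinals, is $C_o(\Delta(\LL(Q_1,\W)))$ a fine-structural model?
\end{question}

\begin{thebibliography}{99}
\bibitem{AS} U. Abraham and S. Shelah, A $\Delta^2_2$ well-order of the reals and incompactness of $L(Q^{MM})$, \emph{Ann. Pure Appl. Logic} 59 (1993), 1--32.
\bibitem{BF} J. Barwise and S. Feferman (eds.), \emph{Model-Theoretic Logics}, Springer, 1985.
\bibitem{BKM} J. Barwise, M. Kaufmann and M. Makkai, Stationary logic, \emph{Ann. Math. Logic} 13 (1978), 171--224.
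\bibitem{EM} P. Eklof and A. Mekler, Stationary logic of finitely determinate structures, \emph{Ann. Math. Logic} 17 (1979), 227--269.
\bibitem{FH} G. Fuchs and J. D. Hamkins, Degrees of rigidity for Souslin trees, \emph{J. Symbolic Logic} 74 (2009), 423--454.
\bibitem{GS} G. Goldberg and J. Steel, The structure of $C(aa)$, preprint, 2024.
\bibitem{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.
\bibitem{Kec} A. Kechris, The theory of countable analytical sets, \emph{Trans. Amer. Math. Soc.} 202 (1975), 259--297.
\bibitem{KMV1} J. Kennedy, M. Magidor and J. V\"a\"an\"anen, Inner models from extended logics: Part 1, \emph{J. Math. Log.} 21 (2021), 2150012.
\bibitem{KMV2} J. Kennedy, M. Magidor and J. V\"a\"an\"anen, Inner models from extended logics: Part 2, \emph{J. Math. Log.} (2025), 2550009.
\bibitem{Lin} P. Lindstr\"om, On extensions of elementary logic, \emph{Theoria} 35 (1969), 1--11.
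\bibitem{LSS} P. L\"ucke, R. Schindler and P. Schlicht, $\Sigma_1(\kappa)$-definable subsets of $\mathrm H(\kappa^+)$, \emph{J. Symbolic Logic} 82 (2017), 1106--1131.
\bibitem{MV} M. Magidor and J. V\"a\"an\"anen, New inner models from second order logics, arXiv:2508.17672.
\bibitem{MaS} J. Makowsky and S. Shelah, The theorems of Beth and Craig in abstract model theory II: Compact logics, \emph{Arch. Math. Logik Grundlag.} 21 (1981), 13--35.
\bibitem{MeS} A. Mekler and S. Shelah, Stationary logic and its friends I, II, \emph{Notre Dame J. Formal Logic} 26 (1985), 129--138, and 27 (1986), 39--50.
\bibitem{Mos} Y. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer. Math. Soc., 2009.
\bibitem{Sh} S. Shelah, Remarks in abstract model theory, \emph{Ann. Pure Appl. Logic} 29 (1985), 255--288.
\bibitem{PIF} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.
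\bibitem{SK} S. Shelah and M. Kaufmann, The Hanf number of stationary logic, \emph{Notre Dame J. Formal Logic} 27 (1986), 111--123.
\bibitem{VY} J. V\"a\"an\"anen and U. Ya'ar, Inner models from extended logics and the Delta-operation, arXiv preprint, August 2025.
\bibitem{Vel} B. Veli\v ckovi\'c, Forcing axioms and stationary sets, \emph{Adv. Math.} 94 (1992), 256--284.
\end{thebibliography}

\end{document}
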